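\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Leaves and ergodic measures of thin band complexes]{Coexistence of One-Ended and Two-Ended Leaves in Band Complexes of Thin Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost every leaf of a band complex of thin type has one or two ends. Dynnikov and Skripchenko left open whether both kinds of leaves can have positive measure. We show that they can with five bands, and that they cannot with three. More generally, for all $p,q\ge1$ and $0\le r\le\min(p,q)$, we construct an interval translation mapping with $q$ ergodic invariant measures and $p$ ergodic transverse measures, exactly $r$ of which have two-ended typical leaves. We deduce that the simplex of length measures and the simplex of dual currents of an arational tree can have any two dimensions.
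\end{abstract}

\maketitle

\section{Introduction}

\subsection{Band complexes of thin type}
A \emph{union of bands} is built from a finite union $D$ of disjoint closed intervals and finitely many rectangles, the \emph{bands}. The two horizontal sides of each band, its \emph{bases}, are glued to subintervals of $D$ by translations. The vertical segments join up into graphs, called \emph{leaves}. A leaf is \emph{regular} if it contains no vertical side of a band. A \emph{free arc} is a maximal open interval of $D$ that is covered by one base and misses all the others. To \emph{collapse} it is to delete it, together with the vertical segments that start from it.

Following \cite{DS1}, a union of bands is of \emph{thin type} if its regular leaves are trees, all its leaves are dense, and infinitely many collapses can be performed in succession. Levitt found the first example \cite{Le}. These complexes form one of the basic cases of the Rips machine \cite{BF,GLP}, and they describe chaotic plane sections in Novikov's problem.

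Bestvina and Feighn \cite{BF} and Gaboriau \cite{Ga} showed that all but finitely many leaves of a thin complex have one or two ends, and that there are uncountably many of each kind. Dynnikov and Skripchenko \cite{DS1} studied which kind is typical. They proved that one-ended leaves have full measure in self-similar complexes, and they built examples in which two-ended leaves have full measure \cite{DS1,DS2}. They called the remaining possibility a \emph{draw} and left it open.

\begin{problem}[Dynnikov--Skripchenko, \cite{DS1}]\label{problem}
Is there a union of bands of thin type in which the one-ended leaves and the two-ended leaves both have positive measure?
\end{problem}

They considered it unlikely that three bands would be enough. A draw requires more than one ergodic transverse measure, and thin complexes with that weaker property are due to Martin \cite{Ma}.

\subsection{Main results}
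We solve Problem~\ref{problem} and confirm the expectation about three bands.

\begin{theorem}\label{thm:draw}
\leavevmode
\begin{enumerate}
\item For every $\theta\in(0,1)$ there is a union of five bands of thin type, over one interval, in which the two-ended leaves cover a proportion $\theta$ of the interval and the one-ended leaves a proportion $1-\theta$.
\item In a union of three bands of thin type over one interval, one of the two kinds of leaves has full measure.
\end{enumerate}
\end{theorem}

We do not know what happens with four bands.

Our examples come from interval translation mappings (ITMs) \cite{BK}. An ITM $T$ carries two kinds of measures. Besides the invariant ones, there are the \emph{transverse} measures, which are preserved by each branch of $T$ separately. Lebesgue measure is always transverse. The two notions agree for interval exchanges. For ITMs we determine all the relations between the numbers of ergodic measures of each kind.

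\begin{theorem}\label{thm:pqr}
Let $p,q\ge1$ and $r\ge0$ be integers. The following are equivalent.
\begin{enumerate}
\item There is an ITM of infinite type with dense leaves that has exactly $q$ ergodic invariant probability measures and exactly $p$ ergodic transverse probability measures, and exactly $r$ of the latter give full measure to the two-ended leaves.
\item $r\le\min(p,q)$.
\end{enumerate}
\end{theorem}

ITMs with more than one ergodic invariant measure were first constructed by Bruin and Troubetzkoy \cite{BT}.

The same two kinds of measures appear in the boundary of Outer space. An arational $F_N$-tree has a simplex of projective length measures and a simplex of projective dual currents. For a tree dual to a lamination on a surface they coincide, apart from the current carried by the boundary curve. Bestvina, Gupta and Tao \cite{BGT} built a non-geometric example in which both are segments, and Bestvina, Field and Kwak \cite{BFK} estimated their largest dimensions. We know of no earlier free arational tree for which the two dimensions differ.

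\begin{theorem}\label{thm:trees}
For all $p,q\ge1$ there is a free arational $F_N$-tree, with $N=2\max(p,q)+3$, that has exactly $p$ ergodic projective length measures and exactly $q$ ergodic projective dual currents.
\end{theorem}

The key idea comes from the work of Artigiani, Avila, Ferenczi, Hubert and Skripchenko on weak mixing \cite{AAFHS}. They attach two non-negative cocycles to the induction of a Bruin--Troubetzkoy map: $Z$ for the widths of the bands and $A$ for their heights. They observe that $A\le Z$ entrywise. Since a loop with strict inequality recurs with positive frequency, the area of the band complex decays exponentially, and this makes a second Lyapunov exponent positive.

We apply their comparison to one column at a time. We enlarge the Bruin--Troubetzkoy family so that columns can be stored and copied. The entries in which $A$ and $Z$ differ can then be made to act on the columns of our choice, so that the area decays for some transverse measures and survives for others.

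Three further ingredients are borrowed. The link between area and ends goes back to \cite{DS1}. The curves that we add are twisted as in Penner's construction \cite{Pe}. Rapidly growing parameters are the classical source of non-unique ergodicity \cite{Ke}.

\subsection{Organization of the paper}
Section~\ref{sec:itm} relates the ends of the leaves of an ITM to its attractor. Section~\ref{sec:family} introduces the family and its induction. In Section~\ref{sec:measures} we read the measures and the area off the two cocycles. Section~\ref{sec:examples} proves Theorem~\ref{thm:pqr} and the first part of Theorem~\ref{thm:draw}, and Section~\ref{sec:three} proves the second part. The last section proves Theorem~\ref{thm:trees}.

\section{The leaves of an ITM}\label{sec:itm}

Let $D$ be a finite disjoint union of intervals, closed on the left and open on the right. An ITM is a map $T\colon D\to D$, together with a finite partition of $D$ into intervals of the same kind, such that $T$ translates each piece into a component of $D$. Placing the components side by side gives an ITM of one interval. The \emph{attractor} is $\Omega=\bigcap_jT^jD$, and $T$ is of \emph{infinite type} if the sets $T^jD$ do not stabilize. This is the case when $\Omega$ contains no interval.

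Joining the closure of each piece to the closure of its image by a band gives a union of bands $Y_T$. Its regular leaves are components of the graph with vertex set $D$ and edges $x\to Tx$. We call the components of this graph the \emph{leaves of $T$}. A finite Borel measure $m$ is \emph{transverse} if $m(TE)=m(E)$ for every Borel subset $E$ of a piece. It is \emph{ergodic} if every Borel union of leaves is null or conull. As usual, the ergodic measures span the extreme rays of the cone of transverse measures.

In this section we assume that all leaves of $T$ are dense. Then $T$ has no periodic point. Indeed, such a point would have a right neighbourhood of periodic points, while a leaf contains at most one periodic orbit. So the leaves are infinite trees, and transverse measures have no atoms.

\begin{lemma}\label{lem:ends}
Let $m$ be transverse. Then $m$-almost every point of $\Omega$ has exactly one preimage in $\Omega$, and $m|_\Omega$ is $T$-invariant. Almost every leaf has two ends if it meets $\Omega$, and one end otherwise.
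\end{lemma}

\begin{proof}
By K\"onig's lemma, $\Omega$ is the set of points with an infinite backward orbit. In particular $T\Omega=\Omega$. Since $m$ is transverse,
\[
\int_\Omega\#(T^{-1}y\cap\Omega)\,dm(y)=m(\Omega).
\]
The integrand is at least $1$, so it equals $1$ almost everywhere. This proves the first two claims.

The leaves that meet a null set form a null set. Hence almost every leaf meets $\Omega$ either in a single bi-infinite orbit or not at all. A point outside $\Omega$ has only finitely many iterated preimages. So the leaf has two ends in the first case and one in the second.
\end{proof}

Thus an ergodic transverse measure $m$ has two-ended typical leaves if and only if $m(\Omega)>0$. Distinct measures of this kind restrict to mutually singular invariant measures on $\Omega$. This proves that (1) implies (2) in Theorem~\ref{thm:pqr}.

\begin{lemma}\label{lem:thin}
If $\Omega$ contains no interval, then $Y_T$ is of thin type.
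\end{lemma}

\begin{proof}
The regular leaves are trees. Starting from the right endpoint of a component and following right sides of bands, one reaches a point of $D$, since otherwise $T$ would have periodic points. So every leaf of $Y_T$ contains a leaf of $T$ and is dense.

Suppose that some collapses have led, up to finitely many points and vertical segments, to the complex of $T|_{D^*}$. Here $D^*$ is a non-empty finite union of half-open intervals with $TD^*\subset D^*$. If $TD^*=D^*$, then $D^*\subset\Omega$, which is excluded. Hence $D^*\setminus TD^*$ contains a free arc. Collapsing it leads to a complex of the same form, so the process never stops.
\end{proof}

\section{A family of ITMs and its induction}\label{sec:family}

\subsection{The family}
Fix $k\ge1$. We use $2k+3$ labels, called \emph{curves}:
\[
1,\ 2,\ 3,\qquad a_1,\dots,a_k,\qquad b_1,\dots,b_k.
\]
The parameters are a positive vector $\lambda=(\lambda_u)$, indexed by the curves, and a \emph{state} $\sigma\in\{1,2\}$. We write $\bar\sigma=3-\sigma$.

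The domain $D$ has components $B$, $U_i$ and $V_i$, for $1\le i\le k$. Each curve visits some of them in cyclic order. The curve $1$ visits $B,U_1,\dots,U_k$. The curves $2$ and $3$ visit only $B$. The curve $b_i$ visits $U_i$ and $V_i$, and $a_i$ visits only $V_i$.

In each component that it visits, a curve $u$ has an \emph{exit slot} and an \emph{entry slot}. Both are intervals of length $\lambda_u$, placed from left to right as follows.
\[
\begin{array}{c|c|c|l}
 &\text{length}&\text{exit slots}&\text{entry slots}\\ \hline
B&\lambda_1+\lambda_2+\lambda_3&\sigma,\ \bar\sigma,\ 3&3\text{ at the left end; }1\text{ and }2\text{ both at the right end}\\
U_i&\lambda_1+\lambda_{b_i}&1,\ b_i&b_i,\ 1\\
V_i&\lambda_{a_i}+\lambda_{b_i}&a_i,\ b_i&b_i,\ a_i
\end{array}
\]
The map $T=T_\lambda$ translates each exit slot of $u$ onto the entry slot of $u$ in the next component visited by $u$. Without the $U_i$ and $V_i$, this would be a Bruin--Troubetzkoy map.

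Let $\ell_u$ be the number of bands of $u$. Thus $\ell_1=k+1$, $\ell_{b_i}=2$, and $\ell_u=1$ otherwise. We use the norm $|w|=\sum_u\ell_u|w_u|$, so that $|\lambda|$ is the total length of $D$.

\subsection{The moves}
There is one \emph{move} for each curve $u$. The moves $1$ and $2$ are allowed only in the state $\sigma=u$. The move $3$ changes the state, and the other moves preserve it. Put
\[
\begin{gathered}
N(a_i)=\{b_i\},\qquad N(b_i)=\{a_i,1\},\qquad N(1)=\{2,3,b_1,\dots,b_k\},\\
N(2)=\{1,3\},\qquad N(3)=\{\sigma\}.
\end{gathered}
\]
With $E_{uv}$ the matrix units, the two matrices of the move $u$ are
\[
Z=I+\sum_{v\in N(u)}E_{uv},\qquad
A=\begin{cases}Z-E_{12}&\text{if }u=1,\\ Z-E_{21}&\text{if }u=2,\\ Z&\text{otherwise.}\end{cases}
\]
Both are non-negative and unimodular, and $A\le Z$. The moves $1,2,3$ extend the induction used in \cite{AHS,AAFHS}.

\begin{lemma}\label{lem:move}
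Let $u$ be an allowed move and let $\lambda=Z\lambda'$, with $\lambda'$ positive. Put $s=\lambda_u-\lambda'_u$. Let $D'$ be obtained by removing the leftmost interval of length $s$ from each component visited by $u$.
\begin{enumerate}
\item The first return map of $T_\lambda$ to $D'$ is $T_{\lambda'}$, in the new state.
\item Each new band follows the old band with the same name. In addition, for each $v\ne u$ with $A_{uv}=1$, one band of $v$ runs once around the curve $u$.
\item The intervals that the new exit slots occupy before they return are pairwise disjoint. Every old exit slot begins with one of them.
\item The set $D\setminus D'$ is cut into intervals, called \emph{tiles}, in an order that depends only on the move. Each tile is mapped by $T$ onto another tile, or onto an interval of $D'$ bounded by endpoints of new slots. Every point enters $D'$ in bounded time.
\end{enumerate}
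\end{lemma}

\begin{proof}
Positions are measured from the left end of each old component. All four statements can be read off the following descriptions.

\textbf{Case 1: $u\in\{1,2,a_i\}$.} In each component $J$ visited by $u$, the exit slot of $u$ is at the left end and its entry slot is at the right end. Call the complement $[0,s_J)$ of this entry slot the \emph{window} of $J$. We have $\sum_Js_J=s$. If $J^+$ follows $J$ on the curve, then $T$ sends $x\in[0,\lambda_u)\subset J$ to $x+s_{J^+}\in J^+$.

Since $s<\lambda_u$, the window of $J$ travels once around $u$, inside the removed set, and comes back to $J$ as $[s,s+s_J)$. The intervals that the windows occupy on the way partition the removed set, and they are the tiles. The rest $[s,\lambda_u)$ of the exit slot goes directly to the right end of $J^+$.

In $U_i$ and $V_i$ the window is the other entry slot, which thus returns at the left end of the new component. In $B$ the window begins with the entry slot of $3$, which does the same. The entry slot of $\bar\sigma$ lies in $D'$, because the new length of $B$ exceeds $\lambda_{\bar\sigma}$. So the remaining part of the window, of length $\lambda_{\bar\sigma}$, is outside the image of $T$. It counts towards $s$ but carries no band, and this is why $A\neq Z$.

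\textbf{Case 2: $u=b_i$.} Here $s=\lambda_1+\lambda_{a_i}$, and $T$ acts by
\begin{align*}
[s,s+\lambda_1)\subset U_i\ &\longrightarrow\ [\lambda_{a_i},s)\subset V_i\ \longrightarrow\ [0,\lambda_1)\subset U_i,\\
[s,s+\lambda_{a_i})\subset V_i\ &\longrightarrow\ [\lambda_1,s)\subset U_i\ \longrightarrow\ [0,\lambda_{a_i})\subset V_i.
\end{align*}
The last intervals in these two lines are the old exit slots of $1$ and $a_i$. The first ones are the new exit slots. The four intervals in the second and third columns are the tiles. What remains of the exit slots of $b_i$ goes directly to the left ends of the new components. The entry slots of $1$ and $a_i$ lie in $D'$.

\textbf{Case 3: $u=3$.} The only tile is the exit slot of $\sigma$. The initial part of length $s=\lambda_\sigma$ of the exit slot of $3$ is mapped onto it, and becomes the new exit slot of $\sigma$. The rest is mapped to the left end of the new $B$. The exit slots now come in the order $\bar\sigma,\sigma,3$, and the entry slots of $1$ and $2$ lie in $D'$.
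\end{proof}

\subsection{Towers}
An infinite sequence of allowed moves, starting in state $1$, is \emph{full} if every move occurs infinitely often, and so does the block $1,3,3$. Fix a full sequence, with matrices $Z_n$ and $A_n$. Put $Z^{(n)}=Z_1\cdots Z_n$ and $A^{(n)}=A_1\cdots A_n$, and consider the cones
\[
\cZ=\bigcap_nZ^{(n)}\RR_{\ge0}^{2k+3},\qquad \cA=\bigcap_nA^{(n)}\RR_{\ge0}^{2k+3}.
\]

Draw an arrow from $u$ to $v$ if the move $u$ can add column $u$ of $A^{(n)}$ to column $v$. The arrows are
\[
a_i\leftrightarrow b_i\leftrightarrow1\leftrightarrow3\leftrightarrow2,
\]
and each is used infinitely often. Hence, for every $n$, the products $A_{n+1}\cdots A_{n'}\le Z_{n+1}\cdots Z_{n'}$ are positive when $n'$ is large.

Fix a non-zero $\lambda\in\cZ$. By what we have just seen, the vectors $\lambda^{(n)}=(Z^{(n)})^{-1}\lambda$ are positive and tend to $0$. Lemma~\ref{lem:move} shows that $T_n=T_{\lambda^{(n)}}$ is the first return map of $T=T_\lambda$ to a set $D_n$. Each component of $D_n$ is a final segment of a component of $D$, and $\bigcap_nD_n=\emptyset$.

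The intervals that an exit slot $e$ of level $n$ occupies before returning to $D_n$ are the \emph{floors} of its \emph{tower}. Their number is the \emph{height} $h_e$. By Lemma~\ref{lem:move} and induction:
\begin{itemize}
\item the floors of level $n$ are pairwise disjoint;
\item every exit slot of level $0$ begins with a floor of level $n$;
\item the towers of the curve $u$, taken together, pass $A^{(n)}_{vu}$ times through each exit slot of level $0$ of the curve $v$.
\end{itemize}

\begin{lemma}\label{lem:dense}
For each $n$ and all large $n'$, every tower of level $n'$ passes through every floor of level $n$. All leaves of $T$ are dense, and $\Omega$ contains no interval.
\end{lemma}

\begin{proof}
Every band is lengthened by a whole curve infinitely often. For the band of $3$ this is done by the move $1$. For the band of $2$ and the first band of $1$ it is done by the move $3$. For the other bands of $1$ and the band of $a_i$ it is done by the moves $b_i$. For the two bands of $b_i$ it is done by the moves $a_i$ and $1$. Together with the positivity of the products, this gives the first claim. In particular, the heights tend to infinity and every forward orbit meets every floor.

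Let $I\subset D$ be an open interval. Orbits come arbitrarily close to the right endpoints of components. So the images $T^jI$ cannot all be intervals of length $|I|$ lying in single exit slots. The first one that is not in a single slot contains the left endpoint of an exit slot in its interior. Hence it contains a floor, and every leaf meets $I$.

If $I\subset\Omega$, then $\Omega$ contains that floor. It therefore contains the top floors of all towers of a high level. The top floors of the band of $2$ and of the last band of $1$ are disjoint, and their images have the same right endpoint. This contradicts Lemma~\ref{lem:ends} for Lebesgue measure.
\end{proof}

Call a level \emph{good} if the next three moves are $1,3,3$. At a good level, the interior endpoints of the slots in $B$ satisfy
\begin{equation}\label{eq:order}
\lambda_3<\lambda_2+\lambda_3<\lambda_1<\lambda_1+\lambda_2<\lambda_1+\lambda_3,
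\end{equation}
where we omit the superscript $(n)$. We also have $\lambda_{b_i}<\lambda_1$. Finally, $\lambda_{a_i}\ne\lambda_{b_i}$, and the larger one belongs to whichever of the moves $a_i$ and $b_i$ comes next. So at a good level the order of all endpoints is the same for every non-zero $\lambda\in\cZ$.

\section{From the two cocycles to measures}\label{sec:measures}

We keep the full sequence and the map $T$ of the previous section. Let $m$ be a transverse or an invariant measure. For each of $V_i$ and $U_i$, the total mass of the exit slots of the bands arriving there equals that of the bands leaving. It follows that all the exit slots of a curve $u$ have the same mass $m_u$. We call $(m_u)$ the \emph{weight vector} of $m$. Its norm is $m(D)$.

\subsection{Transverse measures}

\begin{proposition}\label{prop:transverse}
The weight vector is a linear bijection from the transverse measures onto $\cZ$. If $m$ has weight vector $\mu$, then $m|_{D_n}$ has weight vector $\mu^{(n)}=(Z^{(n)})^{-1}\mu$.
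\end{proposition}

\begin{proof}
The restriction of $m$ to $D_n$ is transverse for $T_n$. Each tile has the same mass as its image. A window in $J$ has mass $m(J)-m_u$, which is the total mass of the other exit slots of $J$. So in the three cases of Lemma~\ref{lem:move} the weights change by the matrix $Z$. This proves the last claim, and shows that $\mu\in\cZ$.

Suppose that $m$ and $m'$ have the same weights. On each component put $F(x)=(m-m')([0,x))$. This function is continuous. It vanishes at the endpoints of the exit slots. It also vanishes at the endpoints of the entry slots, since each of these slots touches an end of its component. Hence $F\circ T=F$. The leaves are dense, so $F=0$ and $m=m'$.

Now take a non-zero $\mu\in\cZ$. Call an increasing homeomorphism between the domains of $T_{\lambda^{(j)}}$ and $T_{\mu^{(j)}}$ \emph{adapted} if it maps each slot to the slot with the same name. Such a map exists at every good level $n$, because the endpoints are in the same order.

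An adapted map at level $j+1$ extends to the tiles in a unique way that intertwines the two maps of level $j$ there. The extension is increasing, since the tiles are in the same order. The descriptions in Lemma~\ref{lem:move} show that it is adapted at level $j$. Continuing down to level $0$, we get an adapted map $g_n$ such that
\begin{equation}\label{eq:conj}
g_n(Tx)=g_n(x)+\tau_e\qquad\text{for }x\notin D_n\text{ in the exit slot }e,
\end{equation}
where $\tau_e$ is the corresponding translation of $T_\mu$. Indeed, at each step this relation holds on the tiles by construction. At the other points it follows by subtraction from the relation for the return map.

Let $n'>n$ be good levels. Apply \eqref{eq:conj} along the orbit of $x$ until it enters $D_n$. Both $g_n$ and $g_{n'}$ map each component of $D_n$ onto the same interval, of length at most $|\mu^{(n)}|$. So $|g_n(x)-g_{n'}(x)|\le|\mu^{(n)}|$.

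The limit $g$ of the $g_n$ is therefore continuous and non-decreasing. It matches the endpoints of the slots, and it satisfies \eqref{eq:conj} everywhere. The Stieltjes measure $dg$ is transverse and has weight vector $\mu$.
\end{proof}

\subsection{Invariant measures}

\begin{proposition}\label{prop:invariant}
The weight vector is a linear bijection from the finite $T$-invariant measures onto $\cA$.
\end{proposition}

\begin{proof}
Let $\nu$ be invariant, with weight vector $\kappa$. Then $\nu|_{D_n}$ is $T_n$-invariant; let $\kappa^{(n)}$ be its weight vector. By Kac's formula, $\nu$ is obtained by pushing $\nu|_{D_n}$ up the towers. Hence $\kappa=A^{(n)}\kappa^{(n)}$, and $\kappa\in\cA$. Moreover, $\kappa$ determines $\kappa^{(n)}$, and so the mass of every floor. The floors have lengths tending to $0$, so $\kappa$ determines $\nu$.

Conversely, let $\kappa\in\cA$ and put $\kappa^{(n)}=(A^{(n)})^{-1}\kappa$. Let $X$ be the closure of the set of itineraries of points of $D$ through the exit slots. In each tower of level $n$ choose one orbit segment from the bottom to the top. If the tower belongs to the curve $u$, give mass $\kappa^{(n)}_u$ to the itinerary of each point of the segment. This defines measures on $X$ with weight vector $\kappa$. The heights tend to infinity, so any weak limit is shift-invariant.

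A periodic sequence in $X$ would have total translation zero over a period, and would give a periodic point of $T$. So the limit measure has no atoms. Distinct points have distinct itineraries, by the proof of Lemma~\ref{lem:dense}. The sequences of $X$ that are not itineraries are left limits of itineraries at preimages of endpoints, and there are only countably many of them. Hence the limit comes from a $T$-invariant measure on $D$.
\end{proof}

\subsection{The area}
In the next statement, $|A^{(n)}\mu^{(n)}|$ is the sum of height times width over the towers of level $n$. It is the area of the induced band complex, with widths measured by $m$.

\begin{proposition}\label{prop:area}
If $m$ is transverse with weight vector $\mu$, then
\[
m(\Omega)=\lim_{n\to\infty}\bigl|A^{(n)}\mu^{(n)}\bigr|.
\]
\end{proposition}

\begin{proof}
Let $K_n$ be the union of the floors of level $n$. The floors are disjoint, so $m(K_n)=|A^{(n)}\mu^{(n)}|$. The sets $K_n$ are decreasing and forward invariant. Every point enters $K_n$ in bounded time, so $\Omega\subset K_n$.

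For any $L$, the set $K_n\setminus T^LD$ lies in the lowest $L$ floors of the towers. Its mass is at most $L|\mu^{(n)}|$, which tends to $0$. Hence $m(\Omega)\le\lim m(K_n)\le m(T^LD)$, and we let $L\to\infty$.
\end{proof}

\section{Examples with prescribed ergodic measures}\label{sec:examples}

\subsection{Copying columns}
After finitely many moves, let $z_u$ and $\alpha_u$ be the columns of index $u$ of $Z^{(n)}$ and $A^{(n)}$. The \emph{content} of the curve $u$ is the triple
\[
c(u)=(\hat z_u,\hat\alpha_u,\rho_u)=\left(\frac{z_u}{|z_u|},\ \frac{\alpha_u}{|\alpha_u|},\ \frac{|\alpha_u|}{|z_u|}\right).
\]
The distance between two contents is the largest of the three distances between their entries. Before any move, $c(u)=(e_u/\ell_u,e_u/\ell_u,1)$, where $e_u$ is the basis vector.

Write $[u]$ for the move $u$ repeated $2M$ times. This does not change the state. It adds a large multiple of the columns of $u$ to some other columns, and leaves all remaining columns alone. As $M\to\infty$, the effect on the contents converges to the following \emph{ideal} effect.
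\[
\begin{array}{c|l}
{[a_i]}&b_i\text{ receives }c(a_i)\\
{[b_i]}&a_i\text{ and }1\text{ receive }c(b_i)\\
{[1]}&3,b_1,\dots,b_k\text{ receive }c(1),\text{ and }2\text{ receives }(\hat z_1,\hat\alpha_2,0)\\
{[2]}&3\text{ receives }c(2),\text{ and }1\text{ receives }(\hat z_2,\hat\alpha_1,0)\\
{[3]}&1\text{ and }2\text{ receive }c(3)
\end{array}
\]
The mixed triples come from the entries where $A$ and $Z$ differ. For instance, $[1]$ adds $2Mz_1$ to $z_2$ and does not change $\alpha_2$.

Ideal effects only copy entries or set them to zero, so they do not amplify errors. Choosing the integers $M$ one after the other, we can therefore make any finite word in these symbols act as close to its ideal effect as we wish.

We use three words, read from left to right. Each starts and ends in state $1$.

The word $R_i=[a_i]\,[b_i]$ copies $c(a_i)$ to the curves $b_i$ and $1$, and changes no other content.

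The word $S=3\,[2]\,3\,[3]$ copies $c(2)$ to the curves $1,2,3$, and changes no other content. Indeed, the first single move $3$ affects only the curve $1$ and leads to state $2$. Then $[2]$ copies $c(2)$ to the curve $3$. The second single move affects only the curve $2$ and leads back to state $1$. Finally $[3]$ overwrites $1$ and $2$.

The third word is
\[
X_{ij}=R_j\,[1]\,[3]\,R_i\,[1]\,S.
\]
After $R_j[1][3]$, the curve $2$ holds $c(a_j)$. After $R_i[1]$, it holds $(\hat z_{a_i},\hat\alpha_{a_j},0)$. So $X_{ij}$ leaves this triple in the curves $1,2,3$, and it preserves all the contents $c(a_l)$.

\subsection{Proof of Theorem~\ref{thm:pqr}}
It remains to prove that (2) implies (1). Let $k=\max(p,q)$. A \emph{round} is the following word.
\begin{itemize}
\item For $l=1,\dots,k$ in turn, apply $X_{\min(l,p),\min(l,q)}$. If $l>r$, follow it by $[1]\,[b_l]$, which copies $c(1)$ to $a_l$.
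\item Finish with $R_1\,[1]\,[3]$.
\end{itemize}
In the ideal effect of a round, $c(a_l)$ is unchanged for $l\le r$. For $l>r$ it becomes
\[
\bigl(\hat z_{a_{\min(l,p)}},\ \hat\alpha_{a_{\min(l,q)}},\ 0\bigr).
\]
In particular, $\hat z_{a_l}$ is unchanged for $l\le p$, and $\hat\alpha_{a_l}$ is unchanged for $l\le q$. All the curves other than the $a_l$ receive the new $c(a_1)$.

We perform infinitely many rounds, with error at most $2^{-j-2}$ in round $j\ge1$. The errors sum to at most $1/4$. The resulting sequence of moves is full. From now on, limits are taken along the ends of the rounds. We obtain the following.
\begin{enumerate}
\item[(a)] For $l\le p$, the vector $\hat z_{a_l}$ converges to some $\zeta_l$ with $|\zeta_l-e_{a_l}|\le1/4$. Every other $\hat z_u$ converges to one of $\zeta_1,\dots,\zeta_p$.
\item[(b)] For $l\le q$, the vector $\hat\alpha_{a_l}$ converges to some $\eta_l$ with $|\eta_l-e_{a_l}|\le1/4$. Every other $\hat\alpha_u$ converges to one of $\eta_1,\dots,\eta_q$.
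\item[(c)] For $l\le r$, we have $\lim\rho_{a_l}\ge3/4$.
\item[(d)] If $\hat z_u\to\zeta_l$ with $l>r$, then $\rho_u\to0$.
\end{enumerate}

The $\zeta_l$ are linearly independent, since they are close to distinct basis vectors. The same holds for the $\eta_l$. The cones spanned by the columns are nested, so $\cZ$ is spanned by $\zeta_1,\dots,\zeta_p$ and $\cA$ by $\eta_1,\dots,\eta_q$.

Take any non-zero $\lambda\in\cZ$. By Lemma~\ref{lem:dense}, the map $T_\lambda$ is of infinite type and has dense leaves. By Proposition~\ref{prop:transverse}, it has exactly $p$ ergodic transverse probability measures $m_l$, with weight vectors $\zeta_l$. By Proposition~\ref{prop:invariant}, it has exactly $q$ ergodic invariant probability measures.

Let $l\le r$, and let $n<n'$ be ends of rounds. Write $z^{(n')}_{a_l}$ for the column at level $n'$. The domination $A\le Z$ gives
\[
\bigl|A^{(n)}(Z^{(n)})^{-1}z^{(n')}_{a_l}\bigr|
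=\bigl|A^{(n)}Z_{n+1}\cdots Z_{n'}e_{a_l}\bigr|
\ge\bigl|A^{(n')}e_{a_l}\bigr|.
\]
Divide by $|z^{(n')}_{a_l}|$ and let $n'\to\infty$. By (c), we get $|A^{(n)}\zeta_l^{(n)}|\ge3/4$. Proposition~\ref{prop:area} then gives $m_l(\Omega)\ge3/4$.

Let $r<l\le p$. At level $n$, let $w_u$ be $|z_u|$ times the $u$-th coordinate of $\zeta_l^{(n)}$. Then
\[
\sum_uw_u=1,\qquad \zeta_l=\sum_uw_u\hat z_u,\qquad \bigl|A^{(n)}\zeta_l^{(n)}\bigr|=\sum_uw_u\rho_u.
\]
By (a) and linear independence, $w_u\to0$ unless $\hat z_u\to\zeta_l$. For the remaining curves, $\rho_u\to0$ by (d). Hence $m_l(\Omega)=0$.

By Lemma~\ref{lem:ends}, exactly $r$ of the $m_l$ have two-ended typical leaves.\qed

\begin{remark}
If $\lambda=\sum_lt_l\zeta_l$, then Lebesgue measure is $\sum_lt_lm_l$. So the choice $p=2$, $r=1$ already solves Problem~\ref{problem}. Whenever $r\ge1$ and $t_1>0$, the attractor has positive Lebesgue measure although it contains no interval.
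\end{remark}

\subsection{Five bands}
\begin{proof}[Proof of Theorem~\ref{thm:draw}(1)]
Take $k=1$ and drop the index $i$. We now store one of the two contents in the curves $1,2,3$ themselves. A round is the word
\[
R\,[3]\,[1]\,S\,[1]\,[3].
\]
The word $R$ preserves $c(a)$ and $c(3)$. Then $[3]$ copies $c(3)$ to the curves $1$ and $2$, and $[1]$ turns $c(2)$ into $(\hat z_3,\hat\alpha_3,0)$. The rest of the round copies this triple to $1$, $2$, $3$ and $b$. The content $c(a)$ is never changed.

Repeat the round with the same errors as before. The sequence is full. The vector $\hat z_a$ converges to some $\zeta_1$ with $|\zeta_1-e_a|\le1/4$, and $\lim\rho_a\ge3/4$. For every other curve, $\hat z_u$ converges to a common vector $\zeta_2$ with $|\zeta_2-e_3|\le1/4$, and $\rho_u\to0$.

Let $\lambda=t_1\zeta_1+t_2\zeta_2$, with $t_1,t_2>0$. The arguments of the previous proof show that Lebesgue measure is $t_1m_1+t_2m_2$, with $m_1$ and $m_2$ ergodic, $m_1(\Omega)>0$ and $m_2(\Omega)=0$.

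We now pass to one interval. Form $W$ by placing side by side the exit slot of $a$, the whole of $U$, and the exit slots of $2$ and $3$. The two exit slots that we have left out, that of $b$ in $V$ and that of $1$ in $B$, are mapped onto the two entry slots of $U$. So the first entry map into $W$ translates $V$ onto an initial segment of $W$, and $B$ onto a final segment.

The first return map $T_W$ is therefore an ITM with five pieces, in the order $a,1,b,2,3$. It places the pieces $b,a,3$ side by side, starting from the left end. It pushes both $1$ and $2$ against the right end.

The leaves of $T_W$ are the traces of those of $T$, so they are dense. Its attractor is $\Omega\cap W$. By Lemma~\ref{lem:thin}, its five bands form a complex of thin type. By Lemma~\ref{lem:ends}, the two-ended leaves cover a subset of $W$ of length $t_1m_1(W)$, and the one-ended leaves a subset of length $t_2m_2(W)$.

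Finally, $m_l(W)$ is the sum of the coordinates of $\zeta_l$. It is positive and does not depend on $t_1$ and $t_2$. So every proportion $\theta\in(0,1)$ occurs.
\end{proof}

\section{Complexes with three bands}\label{sec:three}

In a general union of bands, each band defines a partial translation of $D$. A finite measure on $D$ is transverse if it is preserved by all of them.

\begin{proposition}\label{prop:bound}
A union of $n\ge3$ bands over one interval, all of whose leaves are dense, has at most $n-2$ ergodic transverse probability measures.
\end{proposition}

For $n=3$ this says that Lebesgue measure is ergodic. The union of the two-ended leaves is then null or conull, which proves Theorem~\ref{thm:draw}(2). Compare \cite{DHS} for the complexes parametrized by the Rauzy gasket.

\begin{proof}
Suppose that $m_1,\dots,m_{n-1}$ are distinct ergodic transverse probability measures on $D=[0,L]$. They are linearly independent. Since the leaves are dense, they have full support and no atoms. So
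\[
F(x)=\bigl(m_1[0,x],\dots,m_{n-1}[0,x]\bigr)
\]
is continuous, and each of its coordinates is strictly increasing. Crossing the $j$-th band changes $F$ by a constant vector $\tau(e_j)$. This defines a linear map $\tau\colon\RR^n\to\RR^{n-1}$.

We claim that $\tau(\ZZ^n)$ is dense. Otherwise some non-zero linear form $\phi$ takes integer values on it. On a leaf, the continuous function $\phi\circ F$ then takes its values in a coset of $\ZZ$. The leaf is dense, so $\phi\circ F$ is constant. This contradicts linear independence and proves the claim. In particular, the kernel of $\tau$ is a line.

A leaf is an infinite, locally finite, connected graph. So it contains an infinite simple path $x_0,x_1,\dots$. Let $v_t\in\ZZ^n$ record the signed numbers of crossings of the bands up to time $t$, so that $F(x_t)=F(x_0)+\tau(v_t)$. The $v_t$ are distinct and $\|v_t\|_1\le t$. Hence the set $P=\{v_t\}$ has at least $R$ points in the ball of radius $R$.

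Given an integer $M$, choose $w\in\ZZ^n$ such that $\tau(w)$ has norm less than $1/M$, and has both a positive and a negative coordinate. No difference $F(x)-F(y)$ has coordinates of both signs. So the sets $P+jw$, for $0\le j<M$, are pairwise disjoint.

All these sets lie in a neighbourhood of the line $\ker\tau$ whose width does not depend on $M$. This neighbourhood has at most $C(R+1)$ lattice points in the ball of radius $R$, for some constant $C$. Therefore
\[
MR\le C\bigl(R+M\|w\|_1+1\bigr)\qquad\text{for all }R.
\]
It follows that $M\le C$, which is absurd for large $M$.
\end{proof}

\section{Arational trees}\label{sec:trees}

Let $T$ be the map constructed in the proof of Theorem~\ref{thm:pqr}, with $r=0$, say. The complex $Y=Y_T$ has $4k+3$ bands over $2k+1$ intervals. Its fundamental group is thus free of rank $N=2k+3$. Let $\cT$ be the minimal $F_N$-tree dual to $Y$. We use the following known results.
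\begin{enumerate}
\item[(i)] The point stabilizers of $\cT$ are the fundamental groups of the leaves of $Y$. Every arc is a finite union of translates of subintervals of $D$, and the overlaps of these translates are the ones prescribed by the bands \cite{GL}. Hence the invariant length measures on $\cT$, in the sense of \cite{Gu1}, are the transverse measures of $T$.
\item[(ii)] Restrict the partial translations to the interiors of their domains, and call the resulting orbits \emph{open orbits}. If no interior point of $D$ has a finite open orbit, and some open orbit is dense, then the system is minimal, by Imanishi's theorem \cite{GLP}. The tree dual to a minimal system is indecomposable \cite{Gu2}.
\item[(iii)] A free indecomposable tree is arational \cite{Re}. Its dual lamination consists of a unique minimal sublamination and finitely many further orbits of leaves \cite{CHR}.
\item[(iv)] The currents dual to a tree are those supported on its dual lamination \cite{KL}.
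\end{enumerate}

\begin{lemma}\label{lem:free}
The action on $\cT$ is free and indecomposable.
\end{lemma}

\begin{proof}
Put $Y_n=Y_{T_n}$. The descriptions in Lemma~\ref{lem:move} realize each move by sliding bases along the bands of $u$ and then collapsing the tiles. These operations preserve the homotopy type of the leaves. So unfolding each band into its tower gives a homotopy equivalence from each leaf of $Y_n$ to the corresponding leaf of $Y$.

Suppose that a leaf of $Y$ carries a non-zero cycle $\gamma$ modulo $2$, with $L$ edges. It is the image of a cycle $\gamma_n$ in a leaf of $Y_n$. An interior vertical segment of a band $e$ unfolds to $h_e$ edges. No other edge of $Y_n$ unfolds onto any of them, because the floors are disjoint. Once all heights exceed $L$, the cycle $\gamma_n$ therefore lies in the graph $\Sigma_n$ formed by the vertical sides of the bands.

We check that $\Sigma_n$ is a tree when $n$ is good. The endpoints of slots in each of $U_i$ and $V_i$ are then four distinct points. The sides of the bands of $a_i$ and $b_i$ join these eight points into two disjoint paths. One path goes from the left end of the entry slot of $1$ to the left end of its exit slot. The other does the same for the right ends.

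So $\Sigma_n$ is a subdivision of a graph whose vertices are the two ends of $B$ and the five points in \eqref{eq:order}. Its edges are the two sides of each of the curves $1,2,3$. They form the path
\[
\lambda_2+\lambda_3,\quad 0,\quad \lambda_1+\lambda_2,\quad |B|,\quad \lambda_1,\quad \lambda_1+\lambda_3,
\]
with one more edge from $|B|$ to $\lambda_3$. This is a tree, so $\gamma_n$ cannot exist. By (i), the action is free.

The regular leaves are dense open orbits. Since $T$ has no periodic point, a finite open orbit would contain a \emph{discontinuity}, that is, a common endpoint of two exit slots. Consider the effect of the moves on the discontinuities. The moves of Case~1 leave them in place. The move $b_i$ replaces those of $U_i$ and $V_i$ by their second preimages along the curve $b_i$. The move $3$ keeps the second discontinuity of $B$, which becomes the first, and replaces the first by its preimage under the band of $3$.

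All these preimages are taken in the interiors of slots, and each discontinuity is pulled back infinitely often. So its open orbit is infinite, and (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By Lemma~\ref{lem:free} and (iii), the tree $\cT$ is free and arational. By (i), it has exactly $p$ ergodic projective length measures.

Let $\widehat X$ be the set of bi-infinite sequences of bands all of whose finite subwords occur in itineraries of towers. This subshift is minimal, by Lemma~\ref{lem:dense}. The proof of Proposition~\ref{prop:invariant} shows that its invariant measures correspond to those of $T$.

The itinerary of a tower of level $n$ is a subword of the closed path traced by its curve. That path is cyclically reduced, and its translation length in $\cT$ is at most $|D_n|$, which tends to $0$. Hence $\widehat X$, together with its flip, lies in the dual lamination of $\cT$. It must be the minimal sublamination given by (iii).

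The finitely many other orbits of leaves are not periodic, because the action is free. A current cannot charge a non-periodic leaf, since infinitely many translates of such a leaf pass through one compact cylinder. By (iv), the dual currents are thus the invariant measures of $\widehat X$. There are exactly $q$ ergodic ones, up to scale.
\end{proof}

\end{document}
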